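\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.01in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{A short proof of the Schauder estimate in kinetic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the Schauder estimate of
  Imbert and Mouhot for kinetic Fokker-Planck equations, in its global
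  and local forms. The coefficients are frozen at a single point, and
  the Taylor remainder of the solution is computed from that of the
  Green function. By homogeneity, the estimate reduces to the
  convergence of one integral. The proof applies to every classical
  solution, with no a priori bound on its derivatives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Schauder estimate for kinetic Fokker-Planck equations}

Let $Y:=\partial_t+v\cdot\nabla_x$. We study the equation
\begin{equation}\label{eq:linear}
  Yg=a:D_v^2g+b\cdot\nabla_vg+cg+S
\end{equation}
in the variables $z=(t,x,v)\in\R\times\R^d\times\R^d$, where
$a:D_v^2g=\sum_{i,j}a^{i,j}\partial^2_{v_iv_j}g$. Only the symmetric
part of $a$ matters, so we take $a$ symmetric. We fix
$\alpha\in(0,1)$ and $\lambda,\Lambda>0$ and assume, on the domain of
the equation, that
\begin{equation}\label{eq:hyp}
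  a\ge\lambda\,\mathrm{Id},\qquad
  \|(a,b,c)\|_{L^\infty}+[(a,b,c)]_{\cC^\alpha_\ell}\le\Lambda .
\end{equation}
Cylinders, classical solutions and kinetic H\"older semi-norms are
defined in Section~\ref{sec:holder}. The purpose of this article is to
give a simple proof of the main result of Imbert and Mouhot
\cite[Theorem~1.1]{IM}.

\begin{theorem}[The Schauder estimate]\label{thm:global}
  Assume \eqref{eq:hyp}. Every classical solution $g$ of
  \eqref{eq:linear} in $\R^{1+2d}$ satisfies
  \[
    [Yg]_{\cC^\alpha_\ell(\R^{1+2d})}+[D_v^2g]_{\cC^\alpha_\ell(\R^{1+2d})}
    \le C\left([S]_{\cC^\alpha_\ell(\R^{1+2d})}+\|g\|_{L^\infty(\R^{1+2d})}\right),
  \]
  where $C$ depends only on $d,\alpha,\lambda,\Lambda$.
\end{theorem}

We deduce it from a local statement. The latter contains
\cite[Theorem~3.9]{IM}, which is the form of the estimate that Imbert
and Mouhot apply to their nonlinear model. We do not revisit that
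application.

\begin{theorem}[The local Schauder estimate]\label{thm:local}
  Assume \eqref{eq:hyp}. Every classical solution $g$ of
  \eqref{eq:linear} in $Q_2(z_0)$ satisfies
  \begin{multline*}
    \|(g,\nabla_vg,D_v^2g,Yg)\|_{L^\infty(Q_1(z_0))}
    +[g]_{\cC^{2+\alpha}_\ell(Q_1(z_0))}
    +[(Yg,D_v^2g)]_{\cC^\alpha_\ell(Q_1(z_0))}\\
    \le C\left([S]_{\cC^\alpha_\ell(Q_2(z_0))}+\|g\|_{L^\infty(Q_2(z_0))}\right),
  \end{multline*}
  where $C$ depends only on $d,\alpha,\lambda,\Lambda$.
\end{theorem}

\begin{remark}
  In both theorems, the finiteness of the left hand side is part of
  the conclusion. As in \cite[Definition~2.2]{IM}, increments are
  measured with the Galilean group law. Appendix~\ref{app} shows that
  Theorem~\ref{thm:global} would be false with Euclidean increments.
\end{remark}

\subsection{Earlier proofs of kinetic Schauder estimates}

The proof in \cite{IM} starts from a gradient bound, obtained by
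Bernstein's method with a hypocoercive quadratic form. This bound is
extended to derivatives of all orders and combined with the Green
function in an argument of Safonov. Variable coefficients and lower
order terms are then handled by a family of interpolation
inequalities, and a further iteration localizes the result.

Several other routes lead to estimates of this type, often for larger
classes of equations. Derivatives of the solution can be represented
by means of the fundamental solution \cite{Man,DFP,HS,BB} or of the
semigroup \cite{Lun}. Imbert and Silvestre \cite{IS} prove a Liouville
theorem and conclude by blow-up, in the spirit of Simon \cite{Sim}.
Dong and Yastrzhembskiy \cite{DY} and Loher \cite{Loh} follow
Campanato's method, which requires interior regularity for the model
equation and an integral characterization of H\"older spaces.
Polidoro, Rebucci and Stroffolini \cite{PRS} adapt the method of
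X.-J.~Wang \cite{Wang}. They use a sequence of Dirichlet problems,
interior derivative bounds and an intrinsic Taylor theorem, and arrive
at an estimate with $\|D_v^2g\|_{L^\infty}$ on the right, to be
removed by interpolation.

The closest ancestor of the present argument is the pointwise theory of
elliptic equations. The idea of subtracting from a fundamental
solution its Taylor polynomial goes back to Bers \cite{Bers} and to
Calder\'on and Zygmund \cite{CZ}. Pointwise Schauder estimates were
developed by Han \cite{Han} for parabolic equations and by Capogna and
Han \cite{CH} in Carnot groups. Our other devices are classical as
well: an exponential factor that removes constant lower order terms, a
scale-weighted supremum as in \cite[Chapter~6]{GT}, and the comparison
of Taylor polynomials at nearby points as in \cite[Lemma~2.7]{IS}. The
contribution of this article is to arrange them so that no preliminary
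theory is needed, either for the Kolmogorov equation or for kinetic
H\"older spaces.

\subsection{Strategy of proof}

There are three steps.
\begin{enumerate}
\item If $u$ has compact support and $(Y-\Delta_v)u=O(\|z\|^\alpha)$,
  then $u$ is a polynomial up to $O(\|z\|^{2+\alpha})$. This follows
  from one absolutely convergent integral
  (Proposition~\ref{prop:core}).
\item After multiplication by an exponential and a cut-off function, a
  solution $g$ of \eqref{eq:linear} is such a function, up to a
  multiple of $t$. The error involves only the \emph{supremum} of the
  derivatives of $g$ (Proposition~\ref{prop:point}).
\item The resulting expansion is used twice. At one point, it bounds
  the Taylor coefficients of $g$, so that the supremum is absorbed. At
  two points, it shows that these coefficients are H\"older
  continuous.
\end{enumerate}
No H\"older semi-norm of $g$ ever appears on a right hand side. For
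this reason we need no interpolation inequalities between H\"older
norms and no regularization of the solution. We also use no gradient
or energy estimate, maximum principle, singular integral theory,
solvability result or blow-up argument. Hypoellipticity enters only
through the smoothness of an explicit Gaussian away from its pole.

\subsection{Organisation of the article}

Section~\ref{sec:holder} contains the definitions and two calculus
lemmas. Both theorems are proved in Section~\ref{sec:schauder}.
Appendix~\ref{app}, on the choice of the distance, is not used in the
proofs.

\subsection{Notation}

We write $X\lesssim X'$ when $X\le CX'$ with $C$ depending only on
$d,\alpha,\lambda,\Lambda$. The half-space $\{t\le0\}$ of $\R^{1+2d}$
is denoted by $\HH$, and $n:=4d+2$ is the homogeneous dimension.

\section{H\"older spaces and the Green function}\label{sec:holder}

\subsection{Group law, dilations and cylinders}

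Set
\[
  (t,x,v)\circ(t',x',v'):=(t+t',\,x+x'+t'v,\,v+v'),\qquad
  \delta_rz:=(r^2t,r^3x,rv),
\]
and $\|z\|:=\max(|t|^{1/2},|x|^{1/3},|v|)$. In \cite{IM} the maximum
is replaced by a sum, which is equivalent. The law $\circ$ is a group
law with inverse $z^{-1}=(-t,-x+tv,-v)$. Its translations preserve
Lebesgue measure, and $\delta_r$ is an automorphism with Jacobian
$r^n$. Since $r^3+s^3+rs^2\le(r+s)^3$, we have
$\|z\circ z'\|\le\|z\|+\|z'\|$. Hence the cylinders
\[
  Q_r:=\{h\in\HH:\|h\|<r\},\qquad Q_r(z):=z\circ Q_r
\]
satisfy
\begin{equation}\label{eq:nest}
  z'\in Q_r(z)\quad\Longrightarrow\quad Q_s(z')\subset Q_{r+s}(z).
\end{equation}
The volume of $\{\|z\|<r\}$ is proportional to $r^n$. Thus
$\|z\|^{\sigma-n}$ is integrable near the origin if $\sigma>0$, and
near infinity if $\sigma<0$.

\subsection{Taylor polynomials and H\"older semi-norms}

A function $g$ on a cylinder, on $\HH$ or on $\R^{1+2d}$ is
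\emph{classical} if $g$, $\nabla_vg$, $D_v^2g$ and
$Yg(z):=\frac{\mathrm d}{\mathrm ds}g(z\circ(s,0,0))|_{s=0}$ exist and
are continuous. The last derivative is one-sided at the final time. We
do not require $\partial_tg$ and $\nabla_xg$ to exist separately. The
operators $\nabla_v$ and $Y$ commute with left translations and are
homogeneous of degrees $1$ and $2$ under $\delta_r$.

Let $\PP$ be the span of the monomials $1,v_i,v_iv_j,t$. For a
classical function $g$, we define its Taylor polynomial
$\cT_zg\in\PP$ and the size of its derivatives at scale $r$ by
\begin{align*}
  \cT_zg(t,x,v)&:=g(z)+\nabla_vg(z)\cdot v+\tfrac12D_v^2g(z)v\cdot v+Yg(z)\,t,\\
  J_rg&:=|g|+r|\nabla_vg|+r^2|D_v^2g|+r^2|Yg|.
\end{align*}
The variable of $\cT_zg$ is the increment from the base point $z$.

\begin{definition}[H\"older semi-norms]
  We set
  \[
    [f]_{\cC^\alpha_\ell(\cQ)}:=\sup\frac{|f(z\circ h)-f(z)|}{\|h\|^\alpha},
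    \qquad
    [g]_{\cC^{2+\alpha}_\ell(\cQ)}:=\sup\frac{|g(z\circ h)-\cT_zg(h)|}{\|h\|^{2+\alpha}},
  \]
  where the suprema are taken over $z\in\cQ$ and
  $h\in\HH\setminus\{0\}$ such that $z\circ h\in\cQ$.
\end{definition}

The first semi-norm is that of \cite[Definition~2.2]{IM}. Since
$\|h^{-1}\|\le2\|h\|$, allowing $h\notin\HH$ changes it by a factor of
at most $2$. The second one dominates that of \cite{IM}, where any
polynomial in $\PP$ may be used.

\begin{lemma}[Taylor polynomials]\label{lem:taylor}
  Let $r>0$ and $p\in\PP$.
  \begin{enumerate}
  \item[(i)] We have $J_rp(0)\lesssim\sup_{Q_r}|p|$.
  \item[(ii)] If $g$ is classical and $g-p=O(\|z\|^{2+\alpha})$ in
    $Q_r$, then $p=\cT_0g$.
  \item[(iii)] If $\phi$ is $C^3$ in the usual sense on
    $\overline{Q_{1/2}}$, then
    $|\phi-\cT_0\phi|\lesssim\|\phi\|_{C^3}\|z\|^3$ in $Q_{1/2}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
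  For (i), rescale to $r=1$ and use the equivalence of norms on $\PP$.
  For (ii), restrict to the points $(0,0,v)$ and $(t,0,0)$. For (iii),
  use the ordinary Taylor formula of order two. Its remainder, and
  every monomial that is not in $\PP$, is $O(\|z\|^3)$ in $Q_{1/2}$.
\end{proof}

\subsection{The Green function}

We write Kolmogorov's kernel \cite{Kol} backward in time. Let
$\cG:=0$ for $t\ge0$ and
\[
  \cG(z):=\Big(\frac{\sqrt3}{2\pi t^2}\Big)^de^{E(z)},\qquad
  E(z):=\frac{|v|^2}{4t}+\frac{3|x-tv/2|^2}{t^3}
  =\frac{|v|^2}{t}-\frac{3x\cdot v}{t^2}+\frac{3|x|^2}{t^3}
  \qquad\text{for }t<0.
\]
Then $\cG(\delta_rz)=r^{2-n}\cG(z)$, and $\cG(t,\cdot,\cdot)$ is a
Gaussian probability density for each $t<0$. Moreover $\cG$ is smooth
away from the origin. Indeed, $-E\gtrsim(|x|^2+|v|^2)/|t|$ for
$-1<t<0$, so all derivatives of $\cG$ tend to zero as $t\to0^-$,
locally uniformly in $(x,v)\ne0$.

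\begin{lemma}[Representation formula]\label{lem:green}
  If $u$ is classical and compactly supported in $\HH$, then
  \[
    u(z)=\int_\HH\cG(z^{-1}\circ\zeta)\,(Y-\Delta_v)u(\zeta)\dd\zeta
    \qquad\text{for all }z\in\HH.
  \]
\end{lemma}

\begin{proof}
  By left translation we may assume $z=0$. We compute
  $\nabla_vE=2v/t-3x/t^2$, $\Delta_vE=2d/t$ and $YE=-|\nabla_vE|^2$.
  It follows that $Y\cG=-\Delta_v\cG$ for $t<0$. Let
  \[
    m(t):=\iint(\cG u)(t,x,v)\dd x\dd v=\iint(\cG u)(t,x+tv,v)\dd x\dd v,
    \qquad t<0.
  \]
  Differentiating the second expression and integrating by parts in
  $v$, we get
  \[
    m'(t)=\iint(\cG\,Yu-u\,\Delta_v\cG)\dd x\dd v
    =\iint\cG\,(Y-\Delta_v)u\dd x\dd v .
  \]
  Now $m$ vanishes near $-\infty$, and $m(t)\to u(0)$ as $t\to0^-$
  because $\cG(t,\cdot,\cdot)$ concentrates at the origin. Integrating
  in $t$ gives the formula.
\end{proof}

\section{The Schauder estimate}\label{sec:schauder}

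\subsection{A pointwise estimate for the Kolmogorov equation}

\begin{proposition}[The core estimate]\label{prop:core}
  Let $A$ be a constant symmetric matrix with
  $A\ge\lambda\,\mathrm{Id}$ and $|A|\le\Lambda$. Let $u$ be classical
  and compactly supported in $\HH$, and let $F\ge0$. If
  $|Yu-A:D_v^2u|\le F\|z\|^\alpha$ in $\HH$, then
  \[
    |u-\cT_0u|\lesssim F\|z\|^{2+\alpha}\qquad\text{in }\HH.
  \]
\end{proposition}

\begin{proof}
  Replacing $u$ with $u(t,A^{1/2}x,A^{1/2}v)$, we may assume
  $A=\mathrm{Id}$. For $\zeta\neq0$, let
  \[
    k_\zeta(z):=\cG(z^{-1}\circ\zeta),\qquad P_\zeta:=\cT_0k_\zeta .
  \]
  The kernel $k_\zeta(z)$ is jointly smooth for $z\ne\zeta$. Hence the
  functions $k_\zeta$ with $\|\zeta\|=1$ are uniformly bounded in
  $C^3(\overline{Q_{1/2}})$. Together with
  Lemma~\ref{lem:taylor}(iii), this proves the following bounds for
  $z\in\HH$ and $\|\zeta\|=1$:
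  \begin{align}
    |P_\zeta(z)|&\lesssim\big(\|\zeta\|^2+\|z\|^2\big)\|\zeta\|^{-n},
    \label{eq:near}\\
    |k_\zeta(z)-P_\zeta(z)|&\lesssim\|z\|^3\|\zeta\|^{-n-1}
    \qquad\text{if }\|\zeta\|>2\|z\|.\label{eq:far}
  \end{align}
  They extend to all $\zeta\ne0$, since both sides are homogeneous of
  degree $2-n$ in the pair $(z,\zeta)$.

  We claim that
  \begin{equation}\label{eq:key}
    \int_\HH|k_\zeta(z)-P_\zeta(z)|\,\|\zeta\|^\alpha\dd\zeta
    \lesssim\|z\|^{2+\alpha}\qquad\text{for all }z\in\HH.
  \end{equation}
  Both sides vanish at $z=0$ and are homogeneous of degree $2+\alpha$
  in $z$, so we may assume $\|z\|=1$. By \eqref{eq:near} and
  \eqref{eq:far}, the integral is then at most a constant times
  \[
    \int_{Q_2}k_\zeta(z)\dd\zeta
    +\int_{\|\zeta\|\le2}\|\zeta\|^{\alpha-n}\dd\zeta
    +\int_{\|\zeta\|>2}\|\zeta\|^{\alpha-1-n}\dd\zeta .
  \]
  The first term is at most $4$, since each time slice has mass at
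  most $1$. The second is finite because $\alpha>0$, and the third
  because $\alpha<1$. This proves \eqref{eq:key}.

  Let $f:=(Y-\Delta_v)u$. It has compact support and
  $|f(\zeta)|\le F\|\zeta\|^\alpha$. By \eqref{eq:near}, the integral
  $p:=\int_\HH P_\zeta f(\zeta)\dd\zeta$ converges and defines an
  element of $\PP$. Lemma~\ref{lem:green} and \eqref{eq:key} give
  \[
    |u(z)-p(z)|=\Big|\int_\HH\big(k_\zeta(z)-P_\zeta(z)\big)f(\zeta)\dd\zeta\Big|
    \lesssim F\|z\|^{2+\alpha},
  \]
  and $p=\cT_0u$ by Lemma~\ref{lem:taylor}(ii).
\end{proof}

\subsection{Freezing the coefficients at a point}

\begin{proposition}[Pointwise expansion]\label{prop:point}
  Assume \eqref{eq:hyp}, and let $g$ be a classical solution of
  \eqref{eq:linear} in $Q_r(z_0)$ with $0<r\le1$. Then, for all
  $h\in Q_r$,
  \[
    |g(z_0\circ h)-\cT_{z_0}g(h)|\lesssim
    \Big(\frac{\|h\|}r\Big)^{2+\alpha}
    \Big([S]_{\cC^\alpha_\ell(Q_r(z_0))}+\sup_{Q_r(z_0)}J_rg\Big).
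  \]
\end{proposition}

\begin{proof}
  The function $h\mapsto g(z_0\circ\delta_rh)$ solves
  \eqref{eq:linear} in $Q_1$ with data $a,rb,r^2c,r^2S$ evaluated at
  $z_0\circ\delta_rh$. This preserves \eqref{eq:hyp}, does not
  increase the semi-norm of the source, and turns $J_r$ into $J_1$. We
  may therefore assume $z_0=0$ and $r=1$. Let
  $F:=[S]_{\cC^\alpha_\ell(Q_1)}+\sup_{Q_1}J_1g$, which we may suppose
  finite. The equation gives $|S(0)|\lesssim F$.

  Set $A:=a(0)$, $L:=Y-A:D_v^2$ and
  \[
    \omega:=e^{\beta\cdot v+\gamma t},\qquad
    \beta:=\tfrac12A^{-1}b(0),\qquad\gamma:=A\beta\cdot\beta-c(0).
  \]
  The product rule and the equation yield
  \begin{align*}
    L(\omega g)&=\omega\big[Yg-a(0):D_v^2g-b(0)\cdot\nabla_vg-c(0)g\big]\\
    &=\omega\big[S+(a-a(0)):D_v^2g+(b-b(0))\cdot\nabla_vg+(c-c(0))g\big].
  \end{align*}
  Since $|\omega-1|\lesssim\|z\|$ in $Q_1$, the function
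  $w:=\omega g-S(0)t$ satisfies $|Lw|\lesssim F\|z\|^\alpha$ and
  $J_1w\lesssim F$ in $Q_1$.

  Fix $\chi\in C_c^\infty(\{\|z\|<1\})$ with $\chi=1$ on $Q_{1/2}$.
  In the identity
  \[
    L(\chi w)=\chi Lw+wL\chi-2A\nabla_v\chi\cdot\nabla_vw,
  \]
  the last two terms vanish in $Q_{1/2}$ and are bounded by a constant
  times $F$. Hence $|L(\chi w)|\lesssim F\|z\|^\alpha$ in $\HH$.
  Proposition~\ref{prop:core} applies to $\chi w$ and gives, after
  division by $\omega$,
  \[
    |g-\phi|\lesssim F\|z\|^{2+\alpha}\quad\text{in }Q_{1/2},
    \qquad\text{where }\phi:=\omega^{-1}\big(\cT_0w+S(0)t\big).
  \]
  The function $\phi$ is smooth and
  $\|\phi\|_{C^3(\overline{Q_{1/2}})}\lesssim F$. By
  Lemma~\ref{lem:taylor}(iii) we may replace $\phi$ with $\cT_0\phi$
  in this bound, and then $\cT_0\phi=\cT_0g$ by
  Lemma~\ref{lem:taylor}(ii). This proves the estimate in $Q_{1/2}$.
  In $Q_1\setminus Q_{1/2}$ it follows from
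  $|g|+|\cT_0g|\lesssim F$.
\end{proof}

\subsection{Proof of the Schauder estimates}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  We may assume that $z_0=0$ and that
  $N:=[S]_{\cC^\alpha_\ell(Q_2)}+\|g\|_{L^\infty(Q_2)}$ is finite.

  \medskip\noindent{\bf Step 1. Bounds on the derivatives.}
  Call a pair $(z,r)$ admissible if $Q_{2r}(z)\subset Q_{7/4}$, which
  forces $r<1$. Let $M$ be the supremum of $J_rg(z)$ over all
  admissible pairs. It is finite, since $J_1g$ is continuous on the
  compact set $\overline{Q_{7/4}}\subset Q_2$.

  Let $(z,r)$ be admissible. By \eqref{eq:nest}, $(z',r/2)$ is
  admissible for every $z'\in Q_r(z)$. Hence
  $J_rg\le4J_{r/2}g\le4M$ in $Q_r(z)$. For $\theta\in(0,1)$,
  Lemma~\ref{lem:taylor}(i) and Proposition~\ref{prop:point} give
  \[
    \theta^2J_rg(z)\le J_{\theta r}g(z)
    \lesssim\sup_{Q_{\theta r}}|\cT_zg|
    \lesssim\|g\|_{L^\infty(Q_2)}+\theta^{2+\alpha}(N+M).
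  \]
  Therefore $M\le C\theta^{-2}N+C\theta^\alpha M$. Choosing $\theta$
  such that $C\theta^\alpha\le\frac12$, we get $M\lesssim N$. Since
  $(z,\frac18)$ is admissible for $z\in Q_{3/2}$,
  \begin{equation}\label{eq:sup}
    J_1g\lesssim N\qquad\text{in }Q_{3/2}.
  \end{equation}

  \medskip\noindent{\bf Step 2. The Taylor remainder.}
  For $z\in Q_1$ and $h\in\HH$ such that $z\circ h\in Q_2$, we have
  \begin{equation}\label{eq:exp}
    |g(z\circ h)-\cT_zg(h)|\lesssim N\|h\|^{2+\alpha}.
  \end{equation}
  If $\|h\|<\frac12$, this is Proposition~\ref{prop:point} in
  $Q_{1/2}(z)\subset Q_{3/2}$, combined with \eqref{eq:sup}. If
  $\|h\|\ge\frac12$, it follows from $|g|\le N$ and \eqref{eq:sup} by
  bounding the two terms separately.

  \medskip\noindent{\bf Step 3. H\"older continuity of the derivatives.}
  Let $z$ and $z'=z\circ h$ lie in $Q_1$, with $h\in\HH$ and
  $\rho:=\|h\|>0$. It remains to prove that
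  \begin{equation}\label{eq:holder}
    |Yg(z')-Yg(z)|+|D_v^2g(z')-D_v^2g(z)|\lesssim N\rho^\alpha .
  \end{equation}
  For $\rho>1$ this follows from \eqref{eq:sup}. For $\rho\le1$, let
  \[
    q(\eta):=\cT_{z'}g(\eta)-\cT_zg(h\circ\eta).
  \]
  The group law is additive in $(t,v)$, so $q\in\PP$, with
  $Yq=Yg(z')-Yg(z)$ and $D_v^2q=D_v^2g(z')-D_v^2g(z)$. For
  $\eta\in Q_\rho$ we have $z'\circ\eta\in Q_2$ and
  $\|h\circ\eta\|\le2\rho$. By \eqref{eq:exp}, each of the two terms
  defining $q(\eta)$ differs from $g(z'\circ\eta)$ by at most
  $CN\rho^{2+\alpha}$. Lemma~\ref{lem:taylor}(i) then gives
  $J_\rho q(0)\lesssim N\rho^{2+\alpha}$, which implies
  \eqref{eq:holder}.

  The estimates \eqref{eq:sup}, \eqref{eq:exp} and \eqref{eq:holder}
  prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
  Let $f:=(Yg,D_v^2g)$ and
  $N:=[S]_{\cC^\alpha_\ell(\R^{1+2d})}+\|g\|_{L^\infty(\R^{1+2d})}$.
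  For every $z_0$, Theorem~\ref{thm:local} gives $|f(z_0)|\lesssim N$
  and $|f(z_0\circ h)-f(z_0)|\lesssim N\|h\|^\alpha$ for $h\in Q_1$.
  The first bound extends the second one to $\|h\|\ge1$.
\end{proof}

\appendix

\section{The choice of the distance}\label{app}

The statement of \cite[Theorem~1.1]{IM} describes the semi-norm
through the quantity $\|\cdot\|$, and Section~2 of that paper applies
this quantity to Galilean increments. Other distances are discussed in
\cite[Section~2.6]{IS}. We check here that the theorem cannot be read
with the semi-norm
\[
  [f]_*:=\sup_{z\ne z'}\frac{|f(z)-f(z')|}{\|z-z'\|^\alpha}.
\]
The example is a modulation of the standard one showing that the heat
equation has no $L^\infty$ estimate for second derivatives.

\begin{proposition}[Failure for Euclidean increments]
  For every integer $m\ge1$, there is a smooth function $g$, bounded
  together with $S:=(Y-\Delta_v)g$, such that
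  $\|g\|_{L^\infty}+[S]_*\lesssim1$ and $[D_v^2g]_*\gtrsim m$.
\end{proposition}

\begin{proof}
  Let $\phi_0(t,v)$ be smooth, compactly supported in
  $\{\|(t,0,v)\|<1\}$, and equal to $v_1^2+2t$ where
  $\|(t,0,v)\|\le\frac12$. Set
  \[
    \phi(t,v):=\sum_{j=0}^m4^{-j}\phi_0(4^jt,2^jv),\qquad
    \psi:=(\partial_t-\Delta_v)\phi .
  \]
  Since $v_1^2+2t$ solves the heat equation, the $m+1$ terms of $\psi$
  have disjoint supports. Thus $|\phi|+|\psi|\lesssim1$ and
  $[\psi]_*\lesssim2^{m\alpha}$, while
  $\partial_{v_1}^2\phi(0)=2(m+1)$.

  For $V\ge1$, let $\Theta:=4^m(t-x_1/V)$ and
  $g:=2^{-m\alpha}\phi(t,v-Ve_1)\cos\Theta$. Then
  \[
    S=2^{-m\alpha}\Big(\psi(t,v-Ve_1)\cos\Theta
    +\frac{4^m}V(v_1-V)\,\phi(t,v-Ve_1)\sin\Theta\Big).
  \]
  We have $[\cos\Theta]_*+[\sin\Theta]_*\lesssim2^{m\alpha}$ uniformly
  in $V$. For fixed $m$, the semi-norm of the second term tends to
  zero as $V\to\infty$. Hence $[S]_*\lesssim1$ for $V$ large. On the
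  other hand, $\partial_{v_1}^2g(t,0,Ve_1)$ equals
  $2(m+1)2^{-m\alpha}$ at $t=0$ and vanishes at $t=4^{-m}\pi/2$.
  Therefore $[D_v^2g]_*\gtrsim m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bers} L.~Bers, Local behavior of solutions of general linear
  elliptic equations. \emph{Comm. Pure Appl. Math.} 8 (1955),
  473--496.

\bibitem{BB} S.~Biagi and M.~Bramanti, Schauder estimates for
  Kolmogorov-Fokker-Planck operators with coefficients measurable in
  time and H\"older continuous in space. \emph{J. Math. Anal. Appl.}
  533 (2024), 127996.

\bibitem{CZ} A.~P. Calder\'on and A.~Zygmund, Local properties of
  solutions of elliptic partial differential equations. \emph{Studia
    Math.} 20 (1961), 171--225.

\bibitem{CH} L.~Capogna and Q.~Han, Pointwise Schauder estimates for
  second order linear equations in Carnot groups. In \emph{Harmonic
    Analysis at Mount Holyoke}, Contemp. Math. 320, Amer. Math. Soc.,
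  2003, 45--69.

\bibitem{DFP} M.~Di Francesco and S.~Polidoro, Schauder estimates,
  Harnack inequality and Gaussian lower bound for Kolmogorov-type
  operators in non-divergence form. \emph{Adv. Differential Equations}
  11 (2006), 1261--1320.

\bibitem{DY} H.~Dong and T.~Yastrzhembskiy, Global Schauder estimates
  for kinetic Kolmogorov-Fokker-Planck equations. \emph{Adv. Nonlinear
    Stud.} 25 (2025), 422--455.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial
    Differential Equations of Second Order}, 2nd ed. Springer, 1983.

\bibitem{Han} Q.~Han, On the Schauder estimates of solutions to
  parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}
  27 (1998), 1--26.

\bibitem{HS} C.~Henderson and S.~Snelson, $C^\infty$ smoothing for
  weak solutions of the inhomogeneous Landau equation. \emph{Arch.
    Ration. Mech. Anal.} 236 (2020), 113--143.

\bibitem{IM} C.~Imbert and C.~Mouhot, The Schauder estimate in kinetic
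  theory with application to a toy nonlinear model. \emph{Ann. H.
    Lebesgue} 4 (2021), 369--405. arXiv:1801.07891.

\bibitem{IS} C.~Imbert and L.~Silvestre, The Schauder estimate for
  kinetic integral equations. \emph{Anal. PDE} 14 (2021), 171--204.
  arXiv:1812.11870.

\bibitem{Kol} A.~Kolmogoroff, Zuf\"allige Bewegungen (zur Theorie der
  Brownschen Bewegung). \emph{Ann. of Math. (2)} 35 (1934), 116--117.

\bibitem{Loh} A.~Loher, Quantitative Schauder estimates for
  hypoelliptic equations. arXiv:2305.00463.

\bibitem{Lun} A.~Lunardi, Schauder estimates for a class of degenerate
  elliptic and parabolic operators with unbounded coefficients in
  $\R^n$. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 24 (1997),
  133--164.

\bibitem{Man} M.~Manfredini, The Dirichlet problem for a class of
  ultraparabolic equations. \emph{Adv. Differential Equations} 2
  (1997), 831--866.

\bibitem{PRS} S.~Polidoro, A.~Rebucci and B.~Stroffolini, Schauder
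  type estimates for degenerate Kolmogorov equations with Dini
  continuous coefficients. arXiv:2102.10381.

\bibitem{Sim} L.~Simon, Schauder estimates by scaling. \emph{Calc.
    Var. Partial Differential Equations} 5 (1997), 391--407.

\bibitem{Wang} X.-J. Wang, Schauder estimates for elliptic and
  parabolic equations. \emph{Chinese Ann. Math. Ser. B} 27 (2006),
  637--642.

\end{thebibliography}

\end{document}
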